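\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\ms}{{\mathcal M}}

\begin{document}
\setlength{\baselineskip}{15pt}

\title{Double and triple points on rational scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in corrected form, of Laface's theorem that special
homogeneous linear systems of multiplicity at most $3$ on a Hirzebruch surface
are $(-1)$-special. The original statement fails for exactly two sequences of
systems, which we determine.
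\end{abstract}
\maketitle

\section{Introduction}

Let $F$ and $H$ be the classes on the complex Hirzebruch surface $\f_n$ with
$F^2=0$, $F\cdot H=1$ and $H^2=n$, where $F$ is a fiber. For $a,b\geq 0$, the
curves of $|aF+bH|$ with multiplicity at least $m$ at $r$ general points form
the {\em homogeneous} system $\ls_n(a,b,m^r)$. Its {\em virtual dimension} is
\[
v=\dim|aF+bH|-r\,\frac{m(m+1)}{2},
\]
and it is {\em special} if its dimension exceeds $\max\{v,-1\}$. Speciality can
often be detected by removing fixed $(-1)$-curves and the negative section. In
that case the system is called {\em $(-1)$-special} (Definition \ref{def}).

The main theorem of Laface \cite[Section 7]{la} asserts that all special
homogeneous systems with $m\leq 3$ are $(-1)$-special. As stated, this is false:
the systems
\begin{equation}
\label{exc}
\ls_{3e}(0,4,3^{5e+1}),\qquad \ls_{3e-1}(1,4,3^{5e}),\qquad e\geq 3,
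\end{equation}
are special and nef. We prove the assertion for every other homogeneous system
with $m\leq 3$, on every $\f_n$ (Theorem \ref{main}).

The argument of \cite{la} goes through a classification of $(-1)$-curves and of
$(-1)$-special systems, the Kawamata--Viehweg theorem, and the results of
Ciliberto and Miranda \cite{cm} on quasi-homogeneous plane systems. It ends with
a degeneration which is adjusted, case by case, to avoid the special systems.
Dumnicki \cite{du2} treats $m\leq 8$ with the help of a computer, and Lenarcik
\cite{le} treats mixed multiplicities $\leq 3$ on $\f_0$ by explicit tilings.
We have not found the systems (\ref{exc}) in the literature. They must also be
excepted from the statement of \cite{du2}. They disprove
\cite[Conjecture 2.6]{la} and its equivalent form in \cite{js}, but they have
$r\geq n+7$, outside the range $r\leq n+5$ settled there by Jacob and Sebastian.

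Our two tools are known. Elementary transformations are applied to the range
$b\leq m+1$ in \cite[Section 4]{la}. The degeneration is that of \cite{cm},
written in terms of monomials as in \cite{du1} and \cite{mo}. The simplification
comes from three changes in their use. First, we transform at all $r$ points,
which gives a formula for the dimension when $b\leq m+1$. Second, we let special
systems occur in the degeneration: their cohomology is so small that it does no
harm, so no list of them is needed. Third, for the few values of $b$ where $b$
cannot be lowered, we lower $n$. The cases $m=2$ and $m=3$, and both signs of $v$,
are handled together. No earlier interpolation theorem and no computer
calculation is used.

Section 2 contains the definitions and the smallest counterexample. In section 3
we compute the dimension for $b\leq m+1$, and in section 4 we deduce the theorem
in this range. Section 5 describes the degeneration, and section 6 applies it to
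$b\geq m+2$.

\section{Preliminaries}

Let $\Gamma\in|H-nF|$ be the negative section (any fixed member of $|H|$ if
$n=0$). Let $S$ be the blow-up of $\f_n$ at general points $p_1,\dots,p_r$, with
exceptional curves $E_i$. We omit pull-backs from the notation and identify
$\ls=\ls_n(a,b,m^r)$ with the class $aF+bH-m\sum E_i$. General simple points never
give a special system, so we take $m\in\{2,3\}$ and put
\[
\mu=\binom{m+1}{2},\qquad \tau=\binom{m}{2}.
\]
Thus $(\mu,\tau)=(3,1)$ or $(6,3)$.

For $c\in\z$ and $b\geq 0$, the direct image of $cF+bH$ on $\p^1$ is
$\bigoplus_{j=0}^b{\mathcal O}(c+nj)$. Writing $x_+=\max\{x,0\}$, we get
\begin{equation}
\label{coh}
h^0(cF+bH)=\sum_{j=0}^b(c+1+nj)_+,\quad
h^1(cF+bH)=\sum_{j=0}^b(-c-1-nj)_+ .
\end{equation}
We have $h^2(\ls)=0$ and $\chi(\ls)=v+1$. Hence $\ls$ is special exactly when
$h^0(\ls)$ and $h^1(\ls)$ are both positive.

A {\em reduction step} replaces an effective class $\ms$ by $\ms-C$, where $C$ is
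a $(-1)$-curve or $\Gamma$, and $\ms\cdot C<0$. Since $C$ is a smooth rational
fixed component, a step preserves $h^0$ and raises $\chi$ by
$-\ms\cdot C-1\geq 0$.

After finitely many steps no further one is possible, and the final class does
not depend on the choices. Indeed, let $B$ be the divisor removed by a complete
sequence of steps. If another sequence has so far removed $A\leq B$ and removes
$C$ next, then $(B-A)\cdot C<0$, so $A+C\leq B$.

\begin{defi}
\label{def}
A non-empty system $\ls$ is {\em $(-1)$-special} if its final class has larger
$\chi$ than $\ls$.
\end{defi}

This is \cite[Definition 2.5]{la}, with the signs read as in \cite{js}.
A $(-1)$-special system is special. Conversely, a special system is
$(-1)$-special if some sequence of steps takes it to a class with $h^1=0$.

\begin{example}
On $\f_8$ we have $h^0(F+4H)=90$, so $\ls=\ls_8(1,4,3^{15})$ has $v=-1$. Since
$h^0(3F+H)=16$, there is a curve $E\in\ls_8(3,1,1^{15})$. It is a $(-1)$-curve
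(see section 3), and $\ls=\Gamma+3E$. So $\ls$ is special. But
$\ls\cdot\Gamma=1$ and $\ls\cdot E=0$. Therefore $\ls$ is nef and admits no
reduction step.
\end{example}

On $\f_0$ the curve $\Gamma$ is nef and is never removed, so we may exchange the
two rulings. {\em From now on we assume $a\geq b$ whenever $n=0$.}

\section{Elementary Transformations}

The strict transforms $F_i=F-E_i$ of the fibers through the $p_i$ are disjoint
$(-1)$-curves. Let $\sigma:S\to\f_\nu$ contract them to points $q_i$, and let $H'$
be the class $H$ of $\f_\nu$. The $q_i$ lie on the section
$\Gamma'=\sigma(\Gamma)$, and $\sigma^*\Gamma'=\Gamma+\sum F_i$.

An elementary transformation at a general point turns $\f_k$ into $\f_{k-1}$ for
$k\geq 1$, and $\f_0$ into $\f_1$. The class $H-\sum E_i$ is orthogonal to the
$F_i$ and has degree one on $F$, so it equals $H'+uF$ for some $u$. Squaring gives
$n-r=\nu+2u$. There are therefore three cases:
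\begin{itemize}
\item[(I)] $r\leq n$. Then $\nu=n-r$, $u=0$ and $\Gamma'^2=-\nu$.
\item[(II)] $r-n$ is positive and even. Then $\nu=0$.
\item[(III)] $r=n+1+2e$ with $e\geq 0$. Then $\nu=1$ and $u=-e-1$.
\end{itemize}
In case (III) the negative section of $\f_1$ comes from the horizontal line of
$\f_0$ through the last general point, so it contains no $q_i$. Its pull-back is
the $(-1)$-curve
\[
E=H'-F=eF+H-\textstyle\sum E_i .
\]
In all three cases, substituting $E_i=F-F_i$ gives
\begin{equation}
\label{transf}
\ls=cF+bH'+(m-b)\textstyle\sum F_i,\qquad c=a+bu+(b-m)r .
\end{equation}

\begin{propo}
\label{formula}
Let $N=h^0(cF+bH')=\sum_{j=0}^b(c+1+\nu j)_+$. If $b\leq m$, then $h^0(\ls)=N$.
If $b=m+1$, then
\[
h^0(\ls)=\max\{N-r,\ h^0(\ls-\Gamma)\}.
\]
\end{propo}

\begin{proof}
For $b\leq m$ the last term of (\ref{transf}) is effective and contracted by
$\sigma$, hence fixed.

For $b=m+1$, the sections of $\ls$ are the sections of $cF+bH'$ vanishing at the
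$q_i$, and the sections of $\ls-\Gamma$ are those vanishing on $\Gamma'$. This
gives the inequality $\geq$. General points of $\Gamma'$ impose independent
conditions until every remaining section vanishes on $\Gamma'$. So equality holds
after the $q_i$ are moved to general positions on $\Gamma'$. The inverse
transformations at the new points produce a ruled surface with a section of
self-intersection $-n$, that is $\f_n$, together with $r$ points on it. Since $h^0$
is smallest for general $p_i$, the inequality $\leq$ follows.
\end{proof}

\section{$(-1)$-Special Systems}

\begin{propo}
\label{low}
Let $\ls$ be special with $b\leq m$. Then $\ls$ is $(-1)$-special. If $b=m$, or if
$b=m-1$ and $a\geq n-1$, then we are in case {\rm (III)} and
$h^0(\ls),h^1(\ls)\leq\tau$.
\end{propo}

\begin{proof}
Removing each $F_i$ exactly $m-b$ times reduces $\ls$ to $\ms=cF+bH'$. Suppose
$c<0$. As $\ms$ is effective, $\nu>0$. In case (III) we remove $E$, since
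$\ms\cdot E=c$. In case (I) we remove $\Gamma$, since $\ms\cdot\Gamma=c$, and then
each $F_i$, since $(\ms-\Gamma)\cdot F_i=-1$. Either way we get
$(c+\nu)F+(b-1)H'$. We repeat this until the coefficient of $F$ is non-negative,
and then $h^1=0$ by (\ref{coh}).

Under the additional hypothesis, removing the $F_i$ does not change $\chi$. So
$h^0(\ls)$ and $-h^1(\ls)$ are the sums of the positive and of the negative terms
of the sequence
\begin{equation}
\label{seq}
c+1+\nu j,\qquad 0\leq j\leq b,
\end{equation}
and both signs must occur. This excludes case (II), where the sequence is
constant, and case (I), where $c=a+(b-m)r\geq-1$. In case (III) the sequence
consists of at most $m+1$ consecutive integers, including $-1,0,1$. Each of the
two sums is then at most $1+\dots+(m-1)=\tau$ in absolute value.
\end{proof}

\begin{propo}
\label{next}
Let $\ls$ be special with $b=m+1$. Then $m=3$ and $h^1(\ls)\leq 2$. Moreover
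$h^0(\ls)\leq 3$ unless $\ls=\ls_1(0,4,3^2)$, and $\ls$ is $(-1)$-special unless
it is one of the systems {\rm (\ref{exc})}. The systems {\rm (\ref{exc})} are
special and are not $(-1)$-special.
\end{propo}

\begin{proof}
Proposition \ref{formula} leaves two possibilities.

$\bullet$ $h^0(\ls)=N-r$. Then $N>r$ and $h^1(cF+bH')=h^1(\ls)>0$, so $c\leq-2$.
This excludes case (I), where $c=a+r$, and case (II), where $N$ would be $0$. In
case (III),
\[
c=a+n-m-(m-1)e,\qquad N=1+2+\dots+(c+m+2).
\]
If $e=0$, then $a+n\leq m-2$. By our convention on $\f_0$ this forces
$\ls=\ls_1(0,4,3^2)$ and $c=-2$. If $e\geq 1$, then $N>r\geq 3$ forces $m=3$,
$c=-2$ and $h^0(\ls)=6-r\leq 3$. In both cases $h^1(\ls)=1$ and
$\ls\cdot E=-2$, so removing $E$ gives $h^1=0$.

$\bullet$ $h^0(\ls)=h^0(\ls-\Gamma)$. Since $\chi(\ls)=\chi(\ls-\Gamma)+a+1$, we have
\[
h^1(\ls-\Gamma)=h^1(\ls)+a+1\geq 2.
\]
So $\ls-\Gamma=\ls_n(a+n,m,m^r)$ is special, and we are in case (III) by
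Proposition \ref{low}. The sequence (\ref{seq}) of $\ls-\Gamma$ has $m+1$ terms and
contains $-2$ and $1$. Hence $m=3$ and the sequence is $-2,-1,0,1$, which means that
$\ls-\Gamma=3H'-3F=3E$. It follows that $h^0(\ls)=1$ and $h^1(\ls)=2-a$, and so
\begin{equation}
\label{gamma}
\ls=\Gamma+3E,\qquad a=3e-n\in\{0,1\}.
\end{equation}
Here $n\geq 1$ by our convention, so $e\geq 1$. Note that $(\Gamma+kE)\cdot E=e-k$.
If $e\in\{1,2\}$, we remove copies of $E$ until $\Gamma+eE$ is left. Its product
with $\Gamma$ is $e^2-n=a-2<0$. So we can remove $\Gamma$, and then $eE$, and we reach
the zero class, which has $h^1=0$. If $e\geq 3$, the system is one of (\ref{exc}).

Conversely, each system (\ref{exc}) has the form (\ref{gamma}) with $e\geq 3$. It
is effective and $\chi=5(a+1)+10n-6r=a-1\leq 0$, so it is special. It is nef, because
$\ls\cdot\Gamma=a\geq 0$ and $\ls\cdot E=e-3\geq 0$. Hence it admits no reduction
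step.
\end{proof}

\section{Degeneration of $\f_n$ Surfaces}

For a finite set $D\subset\z^2$, let $V(D)$ be the span of the monomials $x^iy^j$
with $(i,j)\in D$. Let $h^0(D,r)$ be the dimension of the subspace of elements with
multiplicity at least $m$ at $r$ general points of $(\co^*)^2$. Put
\[
\chi(D,r)=|D|-\mu r,\qquad h^1(D,r)=h^0(D,r)-\chi(D,r),
\]
and call $(D,r)$ special if $h^0$ and $h^1$ are both positive. These numbers are
invariant under translations and under $GL_2(\z)$. We write $\cong$ for the
resulting equivalence of sets. The system $\ls_n(a,b,m^r)$ corresponds to the
trapezoid
\[
T_n(a,b)=\{(i,j)\in\z^2:\ 0\leq j\leq b,\ \ 0\leq i\leq a+nj\}.
\]

A {\em cut} of $D$ is a partition into the sets $D_-$, $D_0$, $D_+$ where $j<0$,
$j=0$, $j>0$, in some affine lattice coordinates for which $D_0\cup D_+=T_k(d,l)$.
Here $k$ may be negative, but $d,\ l,\ d+kl\geq 0$. The four {\em pieces} of the
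cut are
\[
D_+,\qquad P=D_0\cup D_+,\qquad D_-,\qquad Q=D_-\cup D_0 .
\]
The next lemma is the degeneration of \cite{cm}, including its transversality
lemma, in this notation.

\begin{lemma}
\label{cut}
For every cut and every decomposition $r=s+t$ with $s,t\geq 0$,
\[
h^0(D,r)\leq\max\{h^0(D_-,s)+h^0(D_+,t),\ \chi(D,r)+h^1(Q,s)+h^1(P,t)\}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ and $\psi$ take a Laurent polynomial to its jets of order $m-1$ at $s$
and at $t$ general points respectively. Write $f\in V(D)$ as
$f=\sum f_j(x)y^j=f_-+f_0+f_+$, and put $g=\sum\epsilon^{|j|}f_j(x)y^j$. The linear
equations
\[
\varphi\big(g(x,\epsilon y)\big)=0,\qquad \psi\big(g(x,y/\epsilon)\big)=0
\]
on $f$ depend polynomially on $\epsilon$. For $\epsilon\neq 0$ they say that $g$ has
multiplicity at least $m$ at $r$ given points. For $\epsilon=0$ they read
$\varphi(f_-+f_0)=0$ and $\psi(f_0+f_+)=0$. By semicontinuity,
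\begin{equation}
\label{limit}
h^0(D,r)\leq h^0(D_-,s)+h^0(D_+,t)+\dim(W_-\cap W_+).
\end{equation}
Here $W_-$ and $W_+$ consist of those $f_0$ which extend to a solution of the first
and of the second equation. Their dimensions are
\[
w_-=h^0(Q,s)-h^0(D_-,s),\qquad w_+=h^0(P,t)-h^0(D_+,t).
\]

The group $GL_2(\co)$ acts on $V(P)$, preserving each row, by
\[
f\longmapsto(\gamma x+\delta)^d\,
f\Big(\frac{\alpha x+\beta}{\gamma x+\delta},\ (\gamma x+\delta)^ky\Big).
\]
On $V(D_0)$ this is the usual action on binary forms of degree $d$. By moving the
$t$ points accordingly, we may replace $W_+$ in (\ref{limit}) by a general
translate.

Choose the coordinate on $\p^1$ so that the Wronskians of $W_-$ and $W_+$ vanish
neither at $0$ nor at $\infty$. The orders of vanishing of $W_\pm$ at these points
are then $0,1,\dots,w_\pm-1$. Under $x\mapsto\lambda x$ with $\lambda\to 0$, the
space $W_+$ tends to $\langle 1,x,\dots,x^{w_+-1}\rangle$. This is the space of
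forms vanishing to order at least $d+1-w_+$ at $\infty$, so it meets $W_-$ in
dimension $(w_-+w_+-d-1)_+$. A general translate of $W_+$ meets $W_-$ in at most
this dimension. Substitute in (\ref{limit}) and use
$\chi(Q,s)+\chi(P,t)-(d+1)=\chi(D,r)$.
\end{proof}

\begin{defi}
A set $D$ is {\em tame} if every special pair $(D,r)$ satisfies $h^1(D,r)\leq\tau$
and, in case $D$ contains $2\tau$ collinear points, also $h^0(D,r)\leq\tau$.
\end{defi}

The triangle $T_1(0,4)$ does not contain six collinear points. Therefore
Propositions \ref{low} and \ref{next} show that
\begin{equation}
\label{tame}
T_n(a,b)\text{ is tame if }b\in\{m,m+1\},\text{ or if }b=m-1\text{ and }a\geq n-1.
\end{equation}
We now show that a margin of $\tau$ on each side of a cut absorbs the speciality of
tame pieces.

\begin{propo}
\label{margin}
Suppose that $D$ has a cut with four tame pieces, and that some integer $t$
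satisfies
\begin{equation}
\label{window}
|D_+|+\tau\leq\mu t\leq|P|-\tau .
\end{equation}
Then $(D,r)$ is non-special for every $r$.
\end{propo}

\begin{proof}
By (\ref{window}) we have $|D_0|\geq 2\tau$, so both bounds in the definition apply to
$P$ and $Q$. Also $\chi(D_+,t)\leq-\tau$ and $\chi(P,t)\geq\tau$. If $h^0(D_+,t)$ were
positive, $h^1(D_+,t)$ would exceed $\tau$. Hence $h^0(D_+,t)=0$, and in the same way
$h^1(P,t)=0$.

If $r\leq t$, the points impose independent conditions on $V(P)$, hence on $V(D)$.
Otherwise let $s=r-t$. Then
\[
\chi(D,r)=\chi(D_-,s)+\chi(P,t)=\chi(Q,s)+\chi(D_+,t).
\]
If $h^0(D_-,s)>0$, tameness gives
\[
h^0(D_-,s)\leq\chi(D_-,s)+\tau\leq\chi(D,r).
\]
If $h^1(Q,s)>0$, it gives
\[
\chi(D,r)+h^1(Q,s)\leq h^0(Q,s)-\tau\leq 0 .
\]
So both terms in Lemma \ref{cut} are at most $\max\{\chi(D,r),0\}$.
\end{proof}

\section{The Main Theorem}

The induction starts from a few plane systems of degree at most $8$.

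\begin{lemma}
\label{plane}
Let $a<m$, $b\geq m+2$ and $a+b<3m$. The only special system $\ls_1(a,b,m^r)$ is
$\ls_1(0,2m,m^5)$, which has $h^0=1$ and $h^1=\tau$.
\end{lemma}

\begin{proof}
The system consists of plane curves of degree $d=a+b$ with general points of
multiplicities $a,m^r$. Write $h(d;m_1,m_2,\dots)$ for $h^0$ of a plane system. A
quadratic transformation preserves $h$ and subtracts $m_1+m_2+m_3-d$ from each of
$d,m_1,m_2,m_3$, provided that the results are non-negative.

$\bullet$ $d=2m$, so $a\leq 1$. For $r=4,5,6$ we get
$h(2m;m^r)=h(m;m^{r-3})=m+1,\,1,\,0$. For $r=4$ this equals $\chi$. So when $a=0$
only $r=5$ is special, and there $\chi=1-\tau$. When $a=1$ the additional simple
point lowers each positive $h$ by one, and no special system remains.

$\bullet$ $m=3$ and $d=5$, so $a=0$. The quintics with triple points at the three
coordinate points form the space $xyz\langle xy,yz,zx\rangle$. It has the expected
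dimension $3$, and none of its curves has a fourth, general, triple point.

$\bullet$ $(m,d)=(2,5)$, $(3,7)$ or $(3,8)$. Using the values above and
$h(3;2^2)=4$, we find
\begin{gather*}
h(5;2^7)=h(4;2^4,1^3)=0,\qquad h(7;3^6)=h(5;3^3,1^3)=0,\\
h(8;3^7,2)=h(7;3^4,2^4)=h(5;3,2^4,1^3)=h(3;2^2,1^4)=0 .
\end{gather*}
These three systems have $\chi=0$. So every smaller scheme imposes independent
conditions, and every larger one gives an empty system. As $a<m$, the scheme of
multiplicities $a,m^r$ is of one of these two kinds.
\end{proof}

\begin{propo}
\label{high}
The only special system with $b\geq m+2$ is $\ls_1(0,2m,m^5)$.
\end{propo}

\begin{proof}
We use induction on the cardinality of $D=T_n(a,b)$. By the inductive hypothesis
and Lemma \ref{plane}, every smaller trapezoid $T_{n'}(a',b')$ with $a'\geq 0$ and
$b'\geq m+2$ (and $a'\geq b'$ if $n'=0$) is tame. So are the trapezoids in
(\ref{tame}). We may assume that $D$ is not covered by Lemma \ref{plane}. By
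Proposition \ref{margin}, it is enough to find a cut which satisfies
(\ref{window}) and whose pieces are among these trapezoids.

\medskip
{\em Case 1: $b\geq 2m+1$.} We cut along the row $j=b-m$, which has
$R=a+1+n(b-m)$ points. The pieces are
\begin{gather*}
D_+\cong T_n(R-1+n,m-1),\qquad P\cong T_n(R-1,m),\\
D_-=T_n(a,b-m-1),\qquad Q=T_n(a,b-m),
\end{gather*}
and all of them are tame.

If $m=2$, then $R\geq 4$. The interval in (\ref{window}) contains $R-1\geq 3$
integers, hence a multiple of $3$.

If $m=3$, then $R\geq 7$. Indeed $R\geq 8$ for $n\neq 1$, while for $n=1$ we have
$R=a+b-2$, and $a+b\leq 8$ is covered by Lemma \ref{plane}. Since $|D_+|=3R+6n$ and
$|P|=4R+6n$, we need a multiple of $6$ between $3R+3$ and $4R-3$. We take $3R+3$ if
$R$ is odd, and $3R+6$ if $R\geq 10$ is even.

If $m=3$ and $R=8$, then $n\leq 1$, and we cut along the row $j=b-4$ instead. The
pieces are $T_n(7,3)$, $T_n(7-n,4)$, $T_n(a,b-5)$ and $T_n(a,b-4)$. They are tame,
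because $b-5\geq 2$ and $a\geq n-1$. Now $|D_+|=32+6n$ and $|P|=40+5n$, so $t=6+n$
satisfies (\ref{window}).

\medskip
{\em Case 2: $m+2\leq b\leq 2m$.} We cut off a triangle. For $n\geq 1$ we use the
coordinates $(b-j,\ i-a-(n-1)j)$, and for $n=0$ the coordinates $(j,\ i-j-a+b)$.
In these coordinates $P=T_{-1}(b,b)$. Thus $P\cong T_1(0,b)$ and
$D_+\cong T_1(0,b-1)$ are tame, and (\ref{window}) holds by the following table.
\[
\begin{array}{ccccc}\hline
m&b&|D_+|+\tau&\mu t&|P|-\tau\\ \hline
2&4&11&12&14\\
3&5&18&18&18\\
3&6&24&24&25\\ \hline
\end{array}
\]
In the original coordinates the other two pieces are
\[
\begin{array}{lll}
Q=T_{n-1}(a,b),& D_-=T_{n-1}(a-1,b)&\text{if }n\geq 1,\\[2pt]
Q=T_1(a-b,b),& D_-=T_1(a-b-1,b)&\text{if }n=0.
\end{array}
\]
If $n=1$, then $a\geq m$, since otherwise Lemma \ref{plane} applies. Both pieces are
then rectangles whose smaller parameter is at least $m-1$, so they are tame. If
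$n\neq 1$, they are tame by induction, except that $D_-$ may be $T_k(-1,b)$ with
$k\geq 1$. In that case its first row is empty and $D_-\cong T_k(k-1,b-1)$, which is
tame because $b-1\geq m+1$.
\end{proof}

\begin{teo}
\label{main}
A homogeneous system of multiplicity at most $3$ on $\f_n$ is special if and only if
it is $(-1)$-special or is one of the systems {\rm (\ref{exc})}. Each of the latter
consists of the single divisor $\Gamma+3E$, with $E$ a $(-1)$-curve, and becomes
$(-1)$-special once its fixed component $\Gamma$ is removed.
\end{teo}

\begin{proof}
The $(-1)$-special systems are special, and so are the systems (\ref{exc}) by
Proposition \ref{next}. Conversely, let $\ls$ be special, so that $m\in\{2,3\}$. If
$b\leq m+1$, we apply Propositions \ref{low} and \ref{next}. If $b\geq m+2$,
Proposition \ref{high} gives $\ls=mC$, where $C\in\ls_1(0,2,1^5)$ is the
$(-1)$-curve defined by the conic through five points. This reduces to the zero
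class, so $\ls$ is $(-1)$-special.

Finally, the proof of Proposition \ref{next} shows that a system (\ref{exc}) has the
form (\ref{gamma}) with $h^0=1$. The class $3E$ has $\chi=-2$ and reduces to the zero
class, so it is $(-1)$-special.
\end{proof}

\end{document}
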